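\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\E{\mathbb{E}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\begin{document}
\title{Phase Transition and Low-Energy States of a Periodic Long-Range Josephson Array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous treatment of the periodic long-range Josephson array with
flux $\alpha$ per strip. At $\alpha=1$ we prove that it has a thermodynamic
phase transition, driven by the entropy of soft modes. We identify an order
parameter and show that the low-temperature relaxation time diverges with the
size of the array. For weak fields we determine the free energy at every
temperature up to $O(\alpha\ln\alpha^{-1})$. For all $\alpha\le1$ we construct
exponentially many nearly orthogonal states close to the ground-state energy,
and show that they lie in a single valley.
\end{abstract}
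\maketitle

How a frustrated system freezes without quenched disorder is a difficult
question, in part because there is nothing to average over. Chandra, Ioffe and
Sherrington (CIS) proposed a long-range Josephson array as a testing ground
\cite{CIS}. From a locator expansion they argued for a first-order transition,
weak in weak fields, to a phase with extensively many states and extensive
barriers. Here we examine this picture with exact methods. We prove that a
transition exists in the strongly frustrated array, where there is no small
parameter, and supply an order parameter for it. We also bound the
discontinuity in weak fields, and find a large family of states which, in spite
of the long-range couplings, are connected at low energy.

The array has $N$ horizontal and $N$ vertical wires, with phase factors $x_j$
and $y_k$ of modulus one, $0\le j,k<N$. We take the flux per plaquette to be
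$1/q$ flux quanta with integer $q\ge N$, so that the flux per strip is
$\alpha=N/q\le1$. With $e(t)=e^{2\pi it}$, the Hamiltonian of CIS reads
\begin{equation}
{\cal H}=-2T_0\,\Re\langle x,Vy\rangle,\qquad
V_{jk}=q^{-1/2}e(jk/q),\qquad T_0=J_0/\sqrt\alpha .
\end{equation}
Since $V$ is a block of a unitary matrix, $\|V\|\le1$. At $\alpha=1$ it is the
full Fourier matrix $F$. We set $b=T_0/T$ and
\begin{equation}
\varphi_N(b)=\frac1N\ln\int dx\,dy\;e^{-{\cal H}/T},\qquad
u=\tfrac12\varphi_N'(b)=-\frac{\E{\cal H}}{2NT_0},
\end{equation}
where each phase integral is normalized to one. Vector norms $|\cdot|$ are
Euclidean, products of vectors are taken entrywise, and $o(1)$ refers to
$\alpha N\to\infty$ at fixed $b$.

The disordered version of this array is a spin glass \cite{Vinokur}. For the
periodic one, later diagrammatic work at $\alpha\ll1$ predicted a dynamical
transition at $1-T_G/T_0\sim\alpha^{1/4}$ \cite{CFI} and a configurational
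entropy of order $\alpha N\ln\alpha^{-1}$ \cite{count}. The related Ising sine
model was studied by comparison with random orthogonal couplings \cite{MPR}.
That comparison has recently been justified for one-component spins at high
temperature \cite{Fan}, and Eq.~(\ref{para}) below is its analogue for the
array. We know of no earlier proof of a phase transition in the array at any
fixed $0<\alpha\le1$.

To state the results, let $\Gamma(m)=\sup_h[2hm-\ln I_0(2h)]$ be the least
relative entropy of a planar spin with magnetization $m$, and define
\begin{align}
\varphi_0(b)&=2\max_{0\le m<1}\,[bm^2-\Gamma(m)],\\
\varphi_P(b)&=\max_{0\le v<1}\,[2bv+\ln(1-v^2)]. \label{para}
\end{align}
At $\alpha=1$ the gauge-invariant phase differences across the junctions form
a unitary matrix $M_{jk}=\bar x_jF_{jk}y_k$. The order parameter is
\begin{equation}
\Psi=\frac2N\sum_{k=1}^5\Big(1-\frac k6\Big)\Re{\rm Tr}\,W^k,\qquad W=M^TM .
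\end{equation}
The relaxation time $\tau$ is the inverse spectral gap of the overdamped
dynamics of the phases. Equivalently, it is the best constant in the Poincar\'e
inequality ${\rm Var}f\le\tau\,\E|\nabla f|^2$ for the Gibbs measure. We prove
three statements, of which (C) is the principal one.

\medskip\noindent
{\bf (A)} {\em For $\alpha\le1$ the ground-state energy is $-2NT_0(1+o(1))$,
and for every $b>0$}
\begin{equation}
-o(1)\le\varphi_N(b)-\varphi_0(b)\le\alpha\,[1+\ln(1+2b/\alpha)]+o(1).
\label{A}
\end{equation}

\noindent
{\bf (B)} {\em For every $\epsilon>0$ there is $c>0$ with the following
property. If $\alpha\le1$ and $\alpha N$ is large enough, one path-connected
component of $\{{\cal H}\le-2NT_0(1-\epsilon)\}$ contains at least
$e^{c\alpha N}$ configurations whose mutual overlaps $|\langle x,x'\rangle|/N$
and $|\langle y,y'\rangle|/N$ are all at most $\epsilon$.}

\medskip\noindent
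{\bf (C)} {\em Let $\alpha=1$. For $b<1/2$ we have $\varphi_N\to\varphi_P$ and
$\E|\Psi|\to0$, and $\tau$ is bounded. There are constants $b_1$ and $C$ such
that, for $b>b_1$,
\begin{equation}
\liminf_{N\to\infty}\varphi_N\ge2b-\tfrac78\ln b-C>\varphi_P,\qquad
{\rm Prob}\big(\Psi\ge\tfrac1{10}\big)\to1,\qquad
\tau\ge N^{1/10-o(1)} .
\label{C}
\end{equation}
Every subsequential limit of $\varphi_N$ is therefore non-analytic at some
point of $[1/2,b_1]$.}

\medskip
Such limits exist because $0\le\varphi_N'\le2$, and the last assertion follows
because $\varphi_P$ is analytic for all $b>0$. For prime $N$ the proof of
(\ref{C}) uses only standard tools. For general $N$ it also uses one recent
theorem on $\pm1$ sequences \cite{flat}.

We start with (A). A gauge transformation turns $V$ into the Fresnel kernel
$\tilde V_{jk}=e(1/8)\,q^{-1/2}e(-(j-k)^2/2q)$. Let $h$ be a smooth window,
$0\le h\le1$, with compact support in $(0,1)$. If $|q\xi/N|$ is smaller than
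the distance of this support from $\{0,1\}$, then uniformly in $0\le j<N$
\begin{equation}
\sum_k\tilde V_{jk}\,h(k/N)\,e(\xi k)=e(\xi j+q\xi^2/2)
\left[h\Big(\frac{j+q\xi}N\Big)+O\Big(\frac1{\alpha N}\Big)\right].
\label{fresnel}
\end{equation}
Indeed, Poisson summation and a Gaussian integral express the left side as the
sum over $\xi'\in\xi+\mathbb Z$ of $e(\xi'j+q\xi'^2/2)\,h_*((j+q\xi')/N)$,
where $h_*(t)=\int\hat h(v)\,e(vt+v^2/2\alpha N)\,dv$. Two integrations by
parts give $|h_*(t)-h(t)|\le C_h/[\alpha N(1+t^2)]$, and for $\xi'\ne\xi$ the
argument lies outside the support of $h$.

Taking $\xi=0$ and $h$ close to $1$ in $L^2$ shows that $x=y=1$ has energy
$-2NT_0(1+o(1))$ in this gauge. This is optimal because $\|V\|\le1$. In the
original gauge it is a quadratic phase, of the kind used as a trial state at
$\alpha=1$ by CIS and long familiar from flat polynomials \cite{chirp}. A
product distribution with magnetization $m$ along this state, inserted in the
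Gibbs variational principle, gives the lower bound in (\ref{A}).

For the upper bound we condition on a noisy measurement of the unstable modes,
following Ref.~\cite{Eldan}. Write $s=(x,y)$ and
$2\Re\langle x,Vy\rangle=\langle s,{\cal V}s\rangle$. Let $\Pi$ project on the
$d$ eigenvalues of ${\cal V}$ that exceed $N^{-1/4}$. The matrix $V^\dagger V$
is the restriction to $[0,N)$ of a projector $P$ on $\mathbb Z_q$ with
$|P_{kk'}|\le1/[2\,{\rm dist}(k,k')]$. Its eigenvalues $\lambda$ thus satisfy
$\sum\lambda=\alpha N$ and
$\sum\lambda(1-\lambda)=\sum_{k<N\le k'}|P_{kk'}|^2=O(\ln N)$. Hence
\[
d\le\sum\lambda+\sqrt N\sum\lambda(1-\lambda)=\alpha N+o(N).
\]
Draw $s$ from the Gibbs measure and observe $z=\sqrt b\,\Pi s+g$, where $g$ is
a standard complex Gaussian vector in the range of $\Pi$. The conditional mean
$m=\E(s|z)$ obeys $\E|\Pi(s-m)|^2\le d/b$, since the estimate $z/\sqrt b$
already has this error. Therefore
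\[
b\,\E\langle s,{\cal V}s\rangle\le b\,\E|m|^2+d+2bN^{3/4}.
\]
The relative entropy of the Gibbs measure equals the mean relative entropy of
the conditional measures, minus the mutual information of $s$ and $z$. The
former is at least $\E\sum_i\Gamma(|m_i|)$. The latter is at most the Gaussian
channel capacity $d\ln(1+2bN/d)$. Subtracting the relative entropy from the
last display gives
$N\varphi_N\le N\varphi_0+d[1+\ln(1+2bN/d)]+o(N)$, which proves (A).

The maximizer $m_*$ in $\varphi_0$ vanishes for $b\le1$ and otherwise is the
positive root of $m=I_1(2bm)/I_0(2bm)$, so that $m_*^2\simeq2(b-1)$ just below
$T_0$. Thus $\varphi_0'=2m_*^2$ is locally Lipschitz. Since $\varphi_N$ is
convex, difference quotients in (\ref{A}) give, on any compact range of $b>0$,
\begin{equation}
|u-m_*^2|\le C\sqrt{\alpha\ln(2/\alpha)}+o(1).
\label{energy}
\end{equation}
Any jump in $u$ is at most twice this bound. Up to the logarithm, this is the
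scale $\sqrt\alpha$ estimated by CIS. Their paramagnetic locator $A^+$ gives
$u=(A^+-T)/T_0\simeq b-1$ for $\sqrt\alpha\ll b-1\ll1$, which is only half of
$m_*^2$. It therefore does not describe equilibrium once
$b-1\gg\sqrt{\alpha\ln\alpha^{-1}}$, and in particular not at the temperature
$T_G$ of Ref.~\cite{CFI}.

Both (B) and (C) rest on a decoupling property of the two sets of wires. Similar
properties are known when the diagonal matrices involved are independent
\cite{free}; here they are strongly dependent. Write $X\prec a$ if
$\|X\|_{L^p}\le n^{o(1)}a$ for every fixed $p$, and let $\partial v$ denote
the Jacobian of a vector $v\in\mathbb C^n$. A Poincar\'e inequality with
constant $\tau$ implies $\|f-\E f\|_{L^p}\le C_p\sqrt\tau\|\nabla f\|_{L^p}$.
A maximum over $n$ coordinates costs only a factor $n^{1/p}$. In any fixed
orthonormal basis we therefore have
\begin{equation}
\|\partial v\|\prec a\quad\Longrightarrow\quad
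\max_k|v_k-\E v_k|\prec\sqrt\tau\,a .
\label{conc}
\end{equation}

\noindent
{\bf Lemma.} {\em On a space with Poincar\'e constant $\tau$, let
$\eta^x,\eta^y\in\mathbb C^n$ have entries bounded by one and Jacobians of norm
$\prec1$. Define
\[
R_yv=\eta^y\bar v,\qquad R_xv=F^\dagger(\eta^x\,\overline{Fv}).
\]
Suppose that the law of $(R_x,R_y)$ is invariant under a common change of sign,
and under conjugation by the modulation $v_k\to e(k/n)v_k$ and by the cyclic
shift. Then for every alternating product $w\ne1,R_y$ of $\ell$ factors and
every coordinate vector $e_k$,
\begin{equation}
\langle e_k,we_k\rangle\prec n^{-1/2}(1+\tau)^{\ell/2}.
\label{lemma}
\end{equation}
The same holds with $R_x$ and $F^\dagger e_k$ in place of $R_y$ and $e_k$.}

\medskip
To prove this we may assume that $R_x$ acts first, since $R_y$ only multiplies
$e_k$ by a number. Let $v^i$ be the image of $e_k$ after $i$ factors. Let
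$\delta_i$ be the largest modulus of a coordinate of $v^i$ for odd $i$, and of
$Fv^i$ for even $i$; this is the basis in which the next factor is diagonal.
Then $\delta_0=n^{-1/2}$ and
\[
\|\partial v^{i+1}\|\le\|\partial v^i\|
+\delta_i\,(\|\partial\eta^x\|+\|\partial\eta^y\|).
\]
For odd $i$ the sign symmetry gives $\E v^i=0$. For even $i$ the product is
complex linear, and its mean commutes with the modulation and so is diagonal.
Then $\E v^i$ is a multiple of $e_k$, with Fourier coordinates at most
$n^{-1/2}$. By (\ref{conc}), H\"older's inequality and induction,
$\delta_i\prec n^{-1/2}(1+\tau)^{i/2}$. The matrix element in (\ref{lemma}) is
at most $\delta_\ell$ for odd $\ell$ and $\delta_{\ell-1}$ for even $\ell$.
Exchanging the two bases gives the last statement.

We now prove (B), first for an array of size $n$ at $\alpha=1$. We seek vectors
$\psi$ with a small value of
\[
\Delta(\psi)=\sum_k(|\psi_k|-1)^2+\sum_j(|(F\psi)_j|-1)^2 .
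\]
In the spirit of Subag's algorithm for spherical spin glasses \cite{Subag}, we
grow $\psi$ in small steps. Each step will be nearly perpendicular to the
current value on every wire of both sets. Put
$\eta^y_k=-\psi_k^2/(|\psi_k|^2+\kappa)$, and define $\eta^x$ in the same way
from $F\psi$. As $\kappa\to0$, $R_y$ and $R_x$ become the reflections that fix
these perpendicular directions. Let ${\cal W}$ be the set of the $2K+1$
alternating products of length at most $K$. With independent standard complex
Gaussian vectors $g^1,\dots,g^L$, set
\begin{equation}
\psi^1=\frac{g^1}{\sqrt L},\qquad
\psi^{l+1}=\psi^l+\frac{Q(\psi^l)\,g^{l+1}}{\sqrt L},\qquad
Q=\frac1{\sqrt{2K+1}}\sum_{w\in{\cal W}}w .
\label{alg}
\end{equation}

The Lemma applies at each step, with $\tau\le1$. The symmetries hold because
(\ref{alg}) commutes with multiplication by $i$, with modulation and with
shifts. The derivative of $Q(\psi)g^{l+1}$ with respect to $\psi$ is bounded
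by a constant times the largest coordinate, in either basis, of the vectors
$wg^{l+1}$. These coordinates are conditionally Gaussian with variance at most
one. By induction $\|\partial\psi^l\|\prec1$ for fixed $K,L,\kappa$.

We claim that, as $n\to\infty$ and then $\kappa\to0$, each coordinate of
$\psi^l$ and of $F\psi^l$ converges in law to the term $\zeta_l$ of the chain
\begin{equation}
\zeta_{l+1}=\zeta_l+\frac{\zeta_l}{|\zeta_l|\sqrt L}
\left(\sqrt\gamma\,a_l+i\sqrt{1-\gamma}\,a_l'\right),\qquad
\gamma=\frac1{4K+2}.
\label{chain}
\end{equation}
Here $\zeta_1$ is complex Gaussian of variance $1/L$, and $a_l,a_l'$ are
independent real standard Gaussians. Suppose the claim holds at step $l$. Since
$\zeta_l\ne0$ almost surely, $R_x^2-1$ and $R_y^2-1$ tend to zero in normalized
Hilbert--Schmidt norm. In the real covariance matrix $\frac12QQ^T$ of
$Qg^{l+1}$ we may thus cancel adjacent equal factors. The error vanishes in each
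diagonal $2\times2$ block, because all sites are equivalent. Among the products
$ww'^T$, exactly $2K+1$ reduce to $1$ and $2K$ reduce to $R_y$. By the Lemma
the others do not contribute to the block at site $k$. This block is therefore
asymptotic to that of $\frac12[1+\frac{2K}{2K+1}R_y]$, which gives
(\ref{chain}). The argument for $F\psi$ is the same.

In (\ref{chain}), $|\zeta_l|^2-l/L$ is a martingale whose increments have
variance at most $4\gamma/L+2/L^2$. Hence
$\E(|\zeta_L|-1)^2\le\E(|\zeta_L|^2-1)^2\le4\gamma+2/L$. All moments of the
coordinates of $\psi^L$ and $F\psi^L$ are bounded, since $\|Q\|^2\le2K+1$. We
can thus fix $K,L,\kappa$ so that $\E\Delta(\psi^L)\le\epsilon n/2$ for large
$n$.

Two independent inputs $g,g'$ are joined by $g_t=g\cos t+g'\sin t$,
$0\le t\le\pi/2$. As a function of the input, $\Delta$ has gradient
$\prec\sqrt n$, so its fluctuations are $o(n)$. Moreover $dg_t/dt$ is a
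standard Gaussian independent of $g_t$, whence
\begin{equation}
\E\int_0^{\pi/2}\Big|\frac{d\Delta}{dt}\Big|\,dt\le n^{1/2+o(1)} .
\end{equation}
With probability tending to one, $\Delta<\epsilon n$ along the whole path. One
component of the open set $\{\Delta<\epsilon n\}$ therefore contains $\psi^L$
with probability at least $1/2$.

For a fixed $v$ with $|v|\le2\sqrt n$, the overlap $\langle v,\psi^L\rangle$ is
a sum of conditionally Gaussian terms of total variance at most $4(2K+1)n$. Its
modulus exceeds $\epsilon n$ with probability at most $4e^{-cn}$. Choosing
vectors one at a time, we find $e^{cn}/8$ of them in this component with mutual
overlaps at most $\epsilon n$. The sets on which a coordinate of $\psi$ or
$F\psi$ vanishes have real codimension two, so the vectors and paths can be
moved slightly to avoid them. Let $y$ and $x$ be the phase factors of $\psi$
and $F\psi$. Then $|x-Fy|^2\le2\Delta$, and the overlaps are
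$O(\sqrt\epsilon\,n)$. After renaming $\epsilon$, this is (B) at $\alpha=1$.

To reach smaller $\alpha$ we magnify these states, using the fractional Talbot
effect \cite{Talbot}. Fix a large number $r$, let $n$ be the even integer
nearest to $\alpha N/r^2$, and put $\rho=\sqrt{q/n}\simeq r/\alpha$. In the
Fresnel gauge the coupling $\tilde F$ of the size-$n$ array at $\alpha=1$ is a
circulant. By the Gauss sum its eigenvalues are $e(l^2/2n)$. Given a
configuration $(X,Y)$ of that array with $|X-\tilde FY|^2\le\epsilon n$, define
\[
x(t)=X_{\lfloor t/\rho\rfloor\bmod n},\qquad
y(t)=Y_{\lfloor t/\rho\rfloor\bmod n},
\]
and sample these functions at the integers in $[0,N)$. This map is continuous.
It changes normalized overlaps by $O(1/r)$, since the window holds about $r$
periods and each step holds $\rho+O(1)$ integers.

The frequencies of $y(t)$ are $\xi_l=l/\rho n$, and
$e(q\xi_l^2/2)=e(l^2/2n)$. The phase factor in (\ref{fresnel}) thus turns the
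step function of $Y$ into that of $\tilde FY$. To control the errors, replace
$x$ and $y$ by their Fej\'er means of order $\lfloor\sqrt r\rfloor n$,
multiplied by $h(t/N)$. The means are bounded by one, and differ from the step
functions by at most $C\rho/[\sqrt r\,{\rm dist}(t,\rho\mathbb Z)]$. Each
replacement therefore costs $\|1-h\|_{L^2(0,1)}+O(r^{-1/4})+o(1)$ in root mean
square. The remaining frequencies have $|q\xi_l/N|=O(r^{-1/2})$, so
(\ref{fresnel}) applies. They also obey the large sieve inequality \cite{sieve}
\begin{equation}
\sum_{0\le j<N}\Big|\sum_lp_l\,e(\xi_lj)\Big|^2\le(N+\rho n)\sum_l|p_l|^2
\le2N\sum_l|p_l|^2 .
\label{sieve}
\end{equation}
The remainders in (\ref{fresnel}) add up to
$O(r^{1/4}\sqrt n/\alpha N)=o(1)$. Writing $h$ as a Fourier integral and using
(\ref{sieve}), we remove the shifts $q\xi_l/N$ from its argument at a cost
$C_hr^{-1/2}$. By (\ref{sieve}) again, replacing $\tilde FY$ by $X$ costs
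$\sqrt{2\epsilon}$. Altogether
\[
N^{-1/2}|x-\tilde Vy|\le2\|1-h\|_{L^2(0,1)}+\sqrt{2\epsilon}
+C_hr^{-1/4}+o(1).
\]
This is as small as we please, uniformly in $\alpha$, if we choose first
$\epsilon$ and $h$ and then $r$. Since
$\Re\langle x,\tilde Vy\rangle\ge N-\sqrt N|x-\tilde Vy|$, statement (B)
follows \cite{valleys}.

We turn to (C), beginning at high temperature. Introduce a field
$\psi\in\mathbb C^N$ with joint weight
\begin{equation}
\exp\left(-|\psi|^2+2\sqrt b\,\Re\langle y+F^\dagger x,\psi\rangle\right).
\label{HS}
\end{equation}
The spins have their Gibbs distribution, and given the spins
$\psi=\sqrt b\,(y+F^\dagger x)+g$. Now remove the spin $y_0$ and integrate out
the others. The cavity field has weight $e^{-S}$, with
\[
S=|\psi|^2-\sum_{k\ne0}U(\psi_k)-\sum_jU((F\psi)_j),\qquad
U(z)=\ln I_0(2\sqrt b\,|z|).
\]
The function $I_1/I_0$ is concave on $[0,\infty)$ with initial slope $1/2$, so
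$0\le U''\le2b$. The real Hessian of $S$ is thus $2-B(\psi)$ with
$0\le B\le4b$. For $b<1/2$ the action is uniformly convex, so the measure has a
bounded Poincar\'e constant and Gaussian tails \cite{convex}.

We show that $\psi_0$ is asymptotically Gaussian in this measure. Let $a$ be
$e_0$ or $ie_0$, let a dot denote the real scalar product, and put
${\cal L}=-\nabla^2+\nabla S\cdot\nabla$. The Helffer--Sj\"ostrand formula
\cite{convex} reads
\begin{equation}
\E[(a\cdot\psi)f]=\E[v\cdot\nabla f],\qquad v=\sum_{i\ge0}v^i,\qquad
v^0=\frac a2,\quad v^{i+1}=({\cal L}+2)^{-1}Bv^i .
\label{stein}
\end{equation}
The series converges uniformly, since $|v^i|\le(2b)^i/2$. Let $\delta_i$ be the
largest of $|v^i_k|$, $k\ne0$, and $|(Fv^i)_j|$. The third derivatives of $U$
are bounded, and by convexity $e^{-t{\cal L}}$ does not increase the $L^p$ norm
of a Jacobian. Hence
$\|\partial v^{i+1}\|_{L^p}\le C(\|\partial v^i\|_{L^p}+\|\delta_i\|_{L^p})$.
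Modulation preserves both $S$ and $a$, so $\E v^i$ is supported at site $0$.
Induction with (\ref{conc}) gives $\delta_i,\|\partial v^i\|\prec N^{-1/2}$.

The component of $v$ at site $0$ thus has vanishing variance. For
$f=f(\psi_0)$, (\ref{stein}) becomes Stein's characterization of a Gaussian.
By phase symmetry, any limit law of $\psi_0$ is a centered complex Gaussian, of
some variance $\sigma$. Restoring $y_0$ then gives
$\psi_0=\sigma\sqrt b\,y_0+\sqrt\sigma\,g_0$. We compare
$\Re\E\,\bar y_0\psi_0$ and $\E|\psi_0|^2$ with their values from (\ref{HS}),
using the equivalence of all sites:
\begin{equation}
\sigma=1+u,\qquad\sigma+b\sigma^2=1+2b(1+u).
\end{equation}
These imply $u=b(1-u^2)$, and integration in $b$ gives
$\varphi_N\to\varphi_P$. This is the branch $A^+$ of CIS, with $u=J_0/A^+$.

The same representation bounds $\tau$, as in Ref.~\cite{BB}. Given $\psi$ the
spins are independent, with Poincar\'e constants bounded uniformly in their
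fields, so $\E\,{\rm Var}(f|\psi)\le C\,\E|\nabla f|^2$. By Cauchy--Schwarz,
$|\nabla_\psi\E(f|\psi)|^2\le C\,{\rm Var}(f|\psi)$. The full action of $\psi$
is also uniformly convex, so
${\rm Var}\,\E(f|\psi)\le C\,\E\,{\rm Var}(f|\psi)$. Adding the two variances
shows that $\tau$ is bounded for $b<1/2$.

At low temperature $\varphi_P=2b-\ln b-1+O(1/b)$. The continued paramagnet thus
reaches the ground-state energy, and no comparison of energies alone can
establish a transition. Its term $-\ln b$ is that of $2N$ harmonic modes. We
now find a state in which a quarter of the modes are soft, so that it wins by
entropy, as in thermal order by disorder \cite{obd}.

Let $y^0$ be a sequence of signs with $\sum_j(|(Fy^0)_j|-1)^2=o(N)$. For prime
$N$ we take the Legendre symbol with $y^0_0=1$, as in Ref.~\cite{MPR}; by the
Gauss sum the error is $O(1)$. For general $N$ such sequences exist by
Ref.~\cite{flat}. Let $x^0$ be the phase factor of $Fy^0$, set to $1$ where
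$Fy^0$ vanishes. Put $\Phi=x-Fy$, so that $-{\cal H}/T=2bN-b|\Phi|^2$. At any
configuration, the derivative of $\Phi$ with respect to the angles $\chi$ of
$x$ and $\theta$ of $y$ is the real $2N\times2N$ matrix
\begin{equation}
G(\chi,\theta)=ix\,(\chi-M\theta).
\label{G}
\end{equation}
At $(x^0,y^0)$ the reality of $y^0$ gives
$(M\theta)_{-j}=\overline{(M\theta)_j}$ for every real $\theta$. Hence
$\Im M\theta$ is odd in $j$, and its vanishing imposes fewer than $N/2$
conditions. The kernel of $G$ has dimension at least $\lceil N/2\rceil$.

For $b\ge1$ give the deviation $\omega=(\chi,\theta)$ from this state a
Gaussian trial distribution. We take variance $b^{-1/2}$ in $\lceil N/2\rceil$
directions of the kernel, and $b^{-1}$ in the orthogonal directions. Taylor's
formula gives
\[
|\Phi|\le|x^0-Fy^0|+|G\omega|+\tfrac12|\chi^2|+\tfrac12|\theta^2| .
\]
Every coordinate of $\omega$ has fourth moment at most $3/b$, so
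$b\,\E|\Phi|^2\le CN+o(N)$. The entropy is at least
$-(\frac N2\cdot\frac14+\frac{3N}2\cdot\frac12)\ln b-CN$. To allow for
periodicity, note that $\int_{\mathbb R^{2N}}e^{-b|\Phi|^2-|\omega|^2}d\omega$
is at most $C^N$ times the integral of $e^{-b|\Phi|^2}$ over the phases, and
that $\E|\omega|^2\le2N$. The variational principle now yields
\begin{equation}
\int dx\,dy\;e^{-b|\Phi|^2}\ge b^{-7N/8}\,e^{-CN-o(N)},
\label{lower}
\end{equation}
with $C$ independent of $b$. For large $b$ this is the first assertion of
(\ref{C}), and it establishes the transition.

The state just used need not dominate the Gibbs measure, but whatever does
dominate must also be soft. This follows from the inequality
\begin{equation}
\int dx\,dy\;e^{-b|\Phi|^2}\det(1+bG^TG)^{1/2}\le C^N .
\label{bezout}
\end{equation}
To prove it, note that by Cauchy--Binet the square root is at most the sum of
the absolute values of all square minors of $\sqrt b\,G$. There are at most
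$4^{2N}$ of these. A minor of order $k$ is the Jacobian of the map from $k$
angles to $k$ real components of $\sqrt b\,\Phi$, with the other angles fixed.
The preimages of a point solve $k$ linear equations and $k$ circle equations,
so by B\'ezout's theorem at most $2^k$ of them are nondegenerate. After a change
of variables the minor contributes at most $(2\sqrt\pi)^k$, which gives
(\ref{bezout}).

Fix $0<t\le1/4$ and let $b\ge t^{-2}$. If fewer than $N/5$ singular values of
$G$ lie below $t$, the square root in (\ref{bezout}) is at least
$(t\sqrt b)^{9N/5}$. By (\ref{lower}), such configurations have Gibbs
probability at most
\begin{equation}
\big(C\,t^{-9/5}\,b^{-1/40}\big)^Ne^{o(N)},
\end{equation}
which is exponentially small for large $b$.

In every other configuration $|G\omega|\le t|\omega|$ on a subspace of
dimension at least $N/5$. There (\ref{G}) gives $|\omega|\le2|\theta|$ and
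$|\Im M\theta|\le2t|\theta|$. Since
\[
(\Im M)^T\,\Im M=\tfrac14(2-W-W^\dagger),
\]
the unitary matrix $W$ has at least $N/5$ eigenvalues within $4t$ of $1$. Now
$1+\Psi$ is the average over the spectrum of $W$ of a Fej\'er kernel, which is
nonnegative and equals $6$ at $1$. For a small fixed $t$ we obtain
$1+\Psi\ge5.5/5$, the second assertion of (\ref{C}).

Finally we apply the Lemma to the Gibbs measure itself, with $\eta^x=x^2$ and
$\eta^y=y^2$. The required symmetries are the rotation $(x,y)\to(ix,iy)$ and
the magnetic translations of the array. The product
$R_yR_x={\rm diag}(y^2)\,F\,{\rm diag}(\bar x^2)\,F$ is similar to $W$. At
every temperature (\ref{lemma}) therefore gives
\begin{equation}
\E|\Psi|\le N^{-1/2+o(1)}(1+\tau)^5 .
\end{equation}
For $b<1/2$, where $\tau$ is bounded, the order parameter vanishes. For $b>b_1$
the left side is at least $1/10-o(1)$, which forces $\tau\ge N^{1/10-o(1)}$.
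This completes the proof of (C).

To conclude, the array at $\alpha=1$ has a true phase transition. Its high- and
low-temperature phases differ in the free energy, in a gauge-invariant order
parameter and in the growth of the relaxation time with $N$. In weak fields the
thermodynamics tends to that of a mean-field planar ferromagnet with critical
temperature $J_0/\sqrt\alpha$. At all $\alpha\le1$ the number of nearly
orthogonal low-energy states is exponential in $\alpha N$, in line with the mode
counting of CIS. The states we construct are nevertheless connected at low
energy, so a large coordination number does not by itself imply large barriers.

These statements can be confronted with simulations and with fabricated arrays
\cite{Shea}. Equation (\ref{energy}) is a test of equilibration in weak fields,
and $\Psi$ can be computed from a single configuration of junction phases. We
have not optimized the constants, and the value of $b_1$ that follows from the
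proof is very large.

Several questions remain open. We have not determined the order of the
transition at $\alpha=1$, nor shown that its three signatures appear at the
same temperature. At fixed $\alpha<1$ we bound any discontinuity in the energy
but do not prove that a singularity exists. The states in (B) need not be exact
local minima, and (B) does not exclude other states with extensive barriers.
Whether the low-temperature phase is a glass or a crystal is thus still to be
decided.

\begin{thebibliography}{99}
\bibitem{CIS} P. Chandra, L. B. Ioffe and D. Sherrington, Phys. Rev. Lett.
{\bf 75}, 713 (1995); cond-mat/9502018.
\bibitem{Vinokur} V. M. Vinokur, L. B. Ioffe, A. I. Larkin and M. V.
Feigel'man, Sov. Phys. JETP {\bf 66}, 198 (1987).
\bibitem{CFI} P. Chandra, M. V. Feigel'man and L. B. Ioffe, Phys. Rev. Lett.
{\bf 76}, 4805 (1996); P. Chandra, M. V. Feigel'man, L. B. Ioffe and D. M.
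Kagan, Phys. Rev. B {\bf 56}, 11553 (1997).
\bibitem{count} P. Chandra, L. B. Ioffe and D. Sherrington, cond-mat/9809417.
The weak-field count there is carried out for an Ising reduction of the array.
\bibitem{MPR} E. Marinari, G. Parisi and F. Ritort, J. Phys. A {\bf 27}, 7647
(1994).
\bibitem{Fan} Z. Fan, T. Misiakiewicz, L. Wang and G. G. Wen,
arXiv:2607.10102. The extension to deterministic couplings there rests on
R. Dudeja, Y. M. Lu and S. Sen, Ann. Probab. {\bf 51} (2023), and T. Wang,
X. Zhong and Z. Fan, Ann. Appl. Probab. {\bf 34} (2024).
\bibitem{flat} OpenAI, {\em Ultraflat real Littlewood polynomials}, preprint
(October 2026), github.com/openai/math. For every $\epsilon\in(0,1)$ and all
large $N$ there is a polynomial with $N$ coefficients $\pm1$ whose modulus on
the unit circle lies between $(1-\epsilon)\sqrt N$ and $(1+\epsilon)\sqrt N$.
We use this only at the $N$th roots of unity.
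\bibitem{chirp} J. E. Littlewood, J. London Math. Soc. {\bf 36}, 307 (1961);
K.-U. Schmidt, arXiv:1302.2766.
\bibitem{Eldan} R. Eldan, Probab. Theory Relat. Fields {\bf 176}, 737 (2020);
A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory {\bf 68}, 7423 (2022).
\bibitem{free} G. W. Anderson and B. Farrell, Adv. Math. {\bf 255}, 381 (2014).
\bibitem{Subag} E. Subag, Commun. Pure Appl. Math. {\bf 74}, 1021 (2021).
\bibitem{Talbot} M. V. Berry and S. Klein, J. Mod. Opt. {\bf 43}, 2139 (1996).
An exact discrete counterpart is due to A. Milewski, IBM J. Res. Dev. {\bf 27},
426 (1983).
\bibitem{sieve} H. L. Montgomery and R. C. Vaughan, Mathematika {\bf 20}, 119
(1973). For frequencies separated by $\delta$ modulo one the constant is
$N+1/\delta$.
\bibitem{valleys} For disordered mixed $p$-spin models, exponentially many
nearly orthogonal near-ground states were obtained by W.-K. Chen, M. Handschy
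and G. Lerman, Probab. Theory Relat. Fields {\bf 171}, 53 (2018), following
S. Chatterjee, {\em Superconcentration and Related Topics} (Springer, 2014).
\bibitem{convex} We use the standard facts that $S''\ge c>0$ implies a
Poincar\'e constant $1/c$, Gaussian concentration, the gradient bound
$|\nabla e^{-t{\cal L}}f|\le e^{-t{\cal L}}|\nabla f|$, and
${\rm Cov}(f_1,f_2)=\E[\nabla f_1\cdot({\cal L}+S'')^{-1}\nabla f_2]$. See
D. Bakry, I. Gentil and M. Ledoux, {\em Analysis and Geometry of Markov
Diffusion Operators} (Springer, 2014), and B. Helffer and J. Sj\"ostrand,
J. Stat. Phys. {\bf 74}, 349 (1994). Deducing Gaussianity from a
self-averaging covariance kernel follows S. Chatterjee, Probab. Theory Relat.
Fields {\bf 143}, 1 (2009).
\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. {\bf 276}, 2582
(2019), where the uniform bound for a single spin in a field is also stated.
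\bibitem{obd} J. Villain, R. Bidaux, J.-P. Carton and R. Conte, J. Physique
{\bf 41}, 1263 (1980). The counting of quartic modes follows J. T. Chalker,
P. C. W. Holdsworth and E. F. Shender, Phys. Rev. Lett. {\bf 68}, 855 (1992).
\bibitem{Shea} H. R. Shea and M. Tinkham, Phys. Rev. Lett. {\bf 79}, 2324
(1997).
\end{thebibliography}
\end{document}
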